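\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{\bf Anomaly Cancellation and\\ the Existence of the Instanton Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 't~Hooft vertex is the product of the fermion zero modes of an instanton, integrated over gauge orientations. Jia and Yi showed that the number of these modes is even in anomaly-free $SU(N)$ theories, and again in the Witten--Yonekura model of anomaly inflow. An even count is necessary for a vertex to exist, but in a chiral theory the integrand is complex and the integral could still vanish. We prove that it does not. For every compact connected gauge group and every Weyl representation, the vertex of a minimal instanton is nonzero if and only if the triangle anomalies and the Witten anomaly of its gauge factor cancel. The proof constructs external states whose amplitude is positive at almost every orientation, and it gives a lower bound on the integral. For an $SU(N)$ spectrum with uncanceled anomaly $c$, we show that the vertex always has a component in the rank-$|c|$ symmetric tensor with spin $|c|/2$. In the collective coordinate approximation, an instanton string joining two boundaries with opposite anomalies therefore has a nonzero amplitude, whatever the two spectra and the length of the string.
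\end{abstract}

\tableofcontents

\section{Counting Zero Modes vs.\ Having a Vertex}

Consider a $d=4$ gauge theory with a compact connected gauge group $G$ and left-handed Weyl fermions in a unitary representation $R$, which may be reducible. Choose a maximal torus $\TT$ and a set of positive roots, and let $\theta$ be the highest root of one simple factor of $G$. The minimal instanton of that factor is the BPST solution \cite{BPST} in the associated subalgebra $\mathfrak{su}(2)_\theta$ \cite{BCGW}. We write $T^a$ for the Hermitian generators of this subalgebra and set
\begin{equation}
E=T^1+iT^2\ ,\qquad h=2T^3\ .
\end{equation}
The number of fermion zero modes is the Dynkin index
\begin{equation}
n=D_2(R)=\tfrac12\,\tr_R\,h^2\ .
\end{equation}

When $n$ is odd, the instanton would induce a Grassmann-odd interaction. For $Sp(k)$ this signals the Witten anomaly \cite{Witten82}. Jia and Yi \cite{JY} asked why $SU(N\ge3)$ theories are spared, given that they also have representations of odd index. Their answer is the congruence
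\begin{equation}\label{cong}
D_2(R)\equiv C_3(R)\pmod 2\ ,
\end{equation}
where the cubic anomaly is normalized by $\tr_R X^3=C_3(R)\,\tr_{\bf N}X^3$. Related connections between the two kinds of anomaly are found in \cite{EN,GMZO,DL}. Jia and Yi also considered an anomaly canceled by inflow, in the construction of Witten and Yonekura \cite{WY}. They found that an instanton of finite action is then a string with two ends, which doubles the number of zero modes.

These results remove one obstruction to an instanton vertex, but they do not say that there is a vertex. Let $\omega$ be the multi-fermion operator induced by an instanton of fixed orientation, which we recall in Section 2. The 't~Hooft vertex \cite{tHooft} is its average with the normalized Haar measure,
\begin{equation}\label{vertex}
\cO=\int_G dg\;\,g\cdot\omega\ .
\end{equation}
In a vector-like theory one can pair each fermion with its conjugate, so that the integrand is an absolute square. A chiral theory offers no such pairing. Anomaly cancellation makes the integrand a single-valued function on the space of orientations, but so is any spherical harmonic on a sphere, and all but one of those integrate to zero.

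The general results on chiral fermions that we know of concern the integrand. For simply connected groups, the triangle and Witten anomalies are the only obstructions to defining the fermion path integral in a background field \cite{GEM,WY}, and lattice definitions of anomaly-free chiral theories have recently been given \cite{Craig,Witten26}. The zero modes are known in all representations \cite{SV,Sesma}. The vertex itself has been evaluated model by model, for example in QCD \cite{SVZ} and in the one-generation $Spin(10)$ theory \cite{GS}. In their general treatment of topological sectors, Narayanan and Neuberger took the existence of a suitable invariant fermion operator as a hypothesis \cite{NN}. Our main result settles the question for the minimal instanton.

\begin{theorem}\label{main}
For any compact connected $G$ and any $R$, the vertex $\cO$ is nonzero if and only if
\begin{equation}\label{free}
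\tr_R(h^2X)=0\ \ \text{for all }X\in{\rm Lie}(\TT)\ ,\qquad\text{and}\qquad n\in2\Z\ .
\end{equation}
In that case $\cO$ is a gauge-invariant Lorentz scalar that is not a total derivative.
\end{theorem}

The first condition says that the triangle anomalies with two legs in the chosen simple factor vanish. The second is the absence of its Witten anomaly. The necessity of \eqref{free} is a selection rule that is known in substance, from \cite{Witten82} and from the electric charge of instantons in Chern--Simons theories \cite{Tachikawa,CT}. The new statement is sufficiency, which we prove in Section 3 together with a lower bound. Section 4 treats anomalous spectra with inflow.

\section{An Overview of the One-Instanton Vertex}

Decompose $R$ into isospins under $\mathfrak{su}(2)_\theta$,
\begin{equation}
R=\bigoplus_j\ \Sym^{2j}\C^2\otimes R_j\ .
\end{equation}
We realize isospin $j$ by polynomials of degree $2j$ in $\mu_1,\mu_2$, with $E=\mu_1\,\partial/\partial\mu_2$. Symmetric tensors with $m$ dotted Lorentz indices are likewise polynomials of degree $m$ in $\lambda_1,\lambda_2$. We call this space $\dot S^m$, and its undotted counterpart $S^m$.

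Modulo the free equation of motion, the local operators linear in the conjugate fermion $\bar\psi$ are the contractions of $\partial^{m-1}\bar\psi$ with elements of
\begin{equation}
\cV=\bigoplus_{m\ge1}\ \dot S^m\otimes R\otimes S^{m-1}\ .
\end{equation}
Products of $n$ of them form $\Lambda^n\cV$. The group $G$ acts only on the factor $R$.

For $m\ge1$, define $K_m\subset\dot S^m\otimes R$ as the span of the elements
\begin{equation}\label{Km}
(\lambda_2\mu_1-\lambda_1\mu_2)^m\,q(\mu)\otimes r\ ,\qquad \deg q=2j-m\ge0\ ,\quad r\in R_j\ .
\end{equation}
Its dimension is
\begin{equation}
p_m=\sum_{j\ge m/2}(2j+1-m)\dim R_j={\rm rank}\,E^m\ .
\end{equation}
In the singular gauge, each zero mode approaches at large distance the free field created by an element of $\cV$. Appendix A shows that these elements fill out exactly
\begin{equation}
Z=\bigoplus_{m\ge1}K_m\otimes S^{m-1}\ \subset\ \cV\ ,\qquad \dim Z=\sum_m m\,p_m=n\ .
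\end{equation}
The Grassmann integral over the zero modes therefore produces, at distances large compared to the instanton size, the operator
\begin{equation}
\omega=z_1\wedge\cdots\wedge z_n\in\Lambda^n\cV\ ,
\end{equation}
where $z_1,\dots,z_n$ is any basis of $Z$. An instanton of orientation $g$ produces $g\omega$. The remaining factors in the one-instanton measure do not depend on $g$ and do not vanish \cite{tHooft}. We keep the size and the position fixed and drop these factors, which leaves \eqref{vertex}. The engineering dimension of $\cO$ is $s+n/2$, where
\begin{equation}\label{sdef}
s=\sum_m m^2p_m\ ,\qquad s\equiv n\pmod 2\ .
\end{equation}

The subspace $Z$ is preserved by the undotted Lorentz $SU(2)$. It is also preserved by dotted Lorentz rotations accompanied by equal gauge rotations in $SU(2)_\theta$. Since $SU(2)$ has no nontrivial character, both fix $\omega$. The average over $G$ absorbs the gauge rotation, so $\cO$ is a Lorentz scalar. Appendix B shows that a nonzero $\cO$ is never a total derivative, and so survives the integral over the position. The content of Theorem \ref{main} is thus whether $\cO$ vanishes.

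A choice of external fermion states is a linear functional $\Phi$ on $\Lambda^n\cV$, and the amplitude at orientation $g$ is $\Phi(g\omega)$. If $\Phi$ is the exterior product of functionals $\Phi_1,\dots,\Phi_n$ on $\cV$, then
\begin{equation}\label{slater}
\Phi(g\omega)=\det\big[\Phi_A(g z_B)\big]\ .
\end{equation}
To show that $\cO\neq0$, it is enough to find one $\Phi$ for which this function has a nonzero integral.

\subsubsection*{A Basis for $K_m$}

Substituting $(\lambda_1,\lambda_2)=(0,1)$ and $(-1,0)$ defines two maps
\begin{equation}
\ev_+\,,\ \ev_-\,:\ \dot S^m\otimes R\to R\ ,
\end{equation}
which commute with $G$. They pick out the two extreme spin components and send \eqref{Km} to $\mu_1^mq\otimes r$ and $\mu_2^mq\otimes r$, respectively.

The subgroup $\TT_0=\ker\theta\subset\TT$ commutes with $\mathfrak{su}(2)_\theta$, so it acts on each $R_j$. Let $q$ run over monomials and $r$ over an orthonormal basis of $\TT_0$-weight vectors. This gives a basis $\kappa_1,\dots,\kappa_{p_m}$ of $K_m$. Put $w_a=\ev_+\kappa_a$ and $w'_a=\ev_-\kappa_a$. After rescaling the $\kappa_a$, we have the following.
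\begin{itemize}
\item The $w_a$ are an orthonormal basis of $\im E^m$, and are weight vectors of $\TT$.
\item The $w'_a$ are an orthogonal basis of $\im (E^\dagger)^m=(\ker E^m)^\perp$.
\item $E^mw'_a=\gamma_aw_a$ with $\gamma_a>0$. Indeed $\gamma_a=(\beta+m)!/\beta!$ for $q=\mu_1^\alpha\mu_2^\beta$.
\end{itemize}
In particular the weight of $w'_a$ is that of $w_a$ minus $m\theta$. We order the basis so that the height of the weight of $w_a$, its value on half the sum of the positive coroots, does not increase with $a$.

\section{Anomalies vs.\ the Orientation Integral}

\subsection{The Anomalies as a Single Weight}

Let $\chi_m$ be the sum of the weights of $\im E^m$, and define
\begin{equation}
\chi=\sum_m m\,\chi_m\ .
\end{equation}
The map $\ev_+$ identifies $K_m$ with $\im E^m$ as representations of $\TT_0$, so
\begin{equation}\label{stab}
t\,\omega=t^\chi\,\omega\qquad\text{for }t\in\TT_0\ .
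\end{equation}

This weight is easy to compute. The eigenvalues of $h$ on the monomials $\mu_1^mq$ average to $m$, so $\chi(h)=s$. If $\theta(X)=0$, then $X$ acts on each $R_j$, and
\begin{equation}
\chi(X)=\sum_j\sum_{m=1}^{2j}m(2j+1-m)\,\tr_{R_j}X=\sum_j\tfrac23\,j(j+1)(2j+1)\,\tr_{R_j}X=\tfrac12\tr_R(h^2X)\ .
\end{equation}
Since $\theta(h)=2$ and $\tr_Rh^3=0$, these combine into
\begin{equation}\label{chi}
\chi(X)=\frac s2\,\theta(X)+\frac12\,\tr_R(h^2X)
\end{equation}
for all $X$ in the Cartan subalgebra. With \eqref{sdef}, we see that the conditions \eqref{free} are equivalent to
\begin{equation}\label{chifree}
\chi\in\Z\,\theta\ .
\end{equation}

Suppose that \eqref{chifree} fails. The only characters of $\TT$ that are trivial on $\TT_0$ are the multiples of $\theta$, so $t^\chi\ne1$ for some $t\in\TT_0$. Substituting $g\to gt$ in \eqref{vertex} gives $\cO=t^\chi\cO$, and hence $\cO=0$. This proves the necessity in Theorem \ref{main}.

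For $SU(N\ge3)$ we have $\theta=\epsilon_1-\epsilon_N$, with $\epsilon_i$ the weights of the defining representation. Writing $c=C_3(R)$, equation \eqref{chi} becomes
\begin{equation}\label{chiSU}
\chi=\frac{s+c}2\,\epsilon_1-\frac{s-c}2\,\epsilon_N\ .
\end{equation}
Each $\im E^m$ is preserved by all raising operators, as we use again below, so $\chi$ is a dominant integral weight. Therefore $(s\pm c)/2$ are nonnegative integers. The congruence \eqref{cong} is thus the integrality of $\chi$.

\subsection{Why Does the Vertex Survive?}

Let $U$ and $U_-$ be the unipotent subgroups of $G_\C$ generated by the raising and the lowering operators. Outside a set of measure zero, each $g\in G$ has a unique Gauss decomposition
\begin{equation}\label{gauss}
g=u_-\,t\,y\,u\ ,\qquad u_-\in U_-\ ,\quad t\in\TT\ ,\quad y\in\exp\big(i\,{\rm Lie}(\TT)\big)\ ,\quad u\in U\ .
\end{equation}
For a weight $\nu$, the number $t^\nu$ is a phase and $y^\nu$ is positive. The property of the minimal instanton that we need is that $\theta$ is a highest root, so that \emph{$E$ commutes with $U$}.

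Fix $m$, write $p=p_m$, and choose an integer $0\le i\le p$. Let $F_{m,i}(g)$ be the determinant of the $p\times p$ matrix
\begin{equation}\label{Dmat}
D_{ab}(g)=\begin{cases}\langle w_a,\;\ev_+\,g\kappa_b\rangle=\langle w_a,\,g\,w_b\rangle\ ,& a\le p-i\ ,\\[2pt]
\langle w'_a,\;\ev_-\,g\kappa_b\rangle=\langle w'_a,\,g\,w'_b\rangle\ ,& a>p-i\ ,\end{cases}
\end{equation}
where the inner product is antilinear in its first argument. In words, the outgoing fermions with spin up are given the highest available weights, and those with spin down the lowest. This pairing of a highest with a lowest weight vector is modeled on the one that produces the minimal component of a tensor product \cite{PRV}. Set
\begin{equation}
W={\rm span}(w_1,\dots,w_{p-i})\ ,\qquad W'={\rm span}(w'_{p-i+1},\dots,w'_p)\ ,
\end{equation}
and let $\nu$ and $\nu'$ be the sums of the weights of $W$ and of $W'$. Then
\begin{equation}\label{nusum}
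\nu+\nu'=\chi_m-im\,\theta\ .
\end{equation}

\begin{lemma}\label{key}
We have $F_{m,i}(1)>0$, and for $g$ as in \eqref{gauss},
\begin{equation}
F_{m,i}(g)=F_{m,i}(1)\;t^{\nu+\nu'}\,y^{\nu-\nu'}\,P(g)\ ,
\end{equation}
where $P(g)$ is real and $P(g)\ge1$. The weight $\nu$ is dominant.
\end{lemma}

\noindent\emph{Proof.} Since $U$ commutes with $E$, it preserves $\im E^m$. Raising operators strictly increase the height, so our ordering makes $W$ invariant under $U$ as well. The top exterior power of $W$ is then a highest weight line, and $\nu$ is dominant. In the same way $U_-$ preserves $\im(E^\dagger)^m$ and $W'$. Define a matrix $M$ by
\begin{equation}
u\,w_b=\sum_a w_a\,M_{ab}\ .
\end{equation}
It is upper triangular with unit diagonal. Write $g=\beta u$, with $\beta=u_-ty$.

The first $p-i$ rows of $D$ have entries $\langle\beta^\dagger w_a,\,u\,w_b\rangle$. The operator $\beta^\dagger$ preserves $W$. A row operation of determinant $\overline{\det(\beta^\dagger|_W)}=t^\nu y^\nu$ therefore relates these rows to
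\begin{equation}\label{toprows}
\langle w_a,\,u\,w_b\rangle=M_{ab}\ .
\end{equation}

For the last $i$ rows we use the unitarity of $g$, which gives the entries $\langle u^{-1}\beta^{-1}w'_a,\,w'_b\rangle$. The operator $\beta^{-1}$ preserves $W'$. A row operation of determinant $\overline{\det(\beta^{-1}|_{W'})}=t^{\nu'}y^{-\nu'}$ relates these rows to $\langle u^{-1}w'_a,\,w'_b\rangle$. To evaluate the latter, apply $E^m$:
\begin{equation}
E^m\,u^{-1}w'_a=\gamma_a\,u^{-1}w_a=E^m\sum_{b}\frac{\gamma_a}{\gamma_b}\,(M^{-1})_{ba}\,w'_b\ .
\end{equation}
This determines $u^{-1}w'_a$ up to $\ker E^m$, which is orthogonal to every $w'_b$. Hence
\begin{equation}\label{botrows}
\langle u^{-1}w'_a,\,w'_b\rangle=\gamma_a\big[(M^{-1})^\dagger\,\Gamma\big]_{ab}\ ,
\end{equation}
where $\Gamma$ is the diagonal matrix with positive entries $\Gamma_b=\|w'_b\|^2/\gamma_b$.

Now multiply the matrix with rows \eqref{toprows} and \eqref{botrows} on the right by $M^{-1}$, which has determinant one. The first $p-i$ rows become rows of the identity matrix. With $I=\{p-i+1,\dots,p\}$, we obtain
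\begin{equation}
F_{m,i}(g)=t^{\nu+\nu'}\,y^{\nu-\nu'}\,\Big(\prod_{a\in I}\gamma_a\Big)\,\det\big[(M^{-1})^\dagger\,\Gamma\,M^{-1}\big]_{II}\ .
\end{equation}
The last factor is a principal minor of a positive definite matrix. By the Cauchy--Binet formula it equals
\begin{equation}
\sum_{|J|=i}\Big(\prod_{b\in J}\Gamma_b\Big)\,\big|\det (M^{-1})_{JI}\big|^2\ \ge\ \prod_{b\in I}\Gamma_b\ ,
\end{equation}
where we kept only $J=I$ and used $\det(M^{-1})_{II}=1$. At $g=1$ equality holds, and $F_{m,i}(1)=\prod_{a\in I}\gamma_a\Gamma_a>0$. \qed

The phase of each determinant is thus a character of the single torus element $t$. Moving one fermion from spin up to spin down shifts this character by $-m\theta$. We can use this freedom to adjust the total phase.

\begin{theorem}\label{phase}
For each integer $0\le l\le s$ there is a choice of external states $\Phi$, with $\Phi(\omega)=1$, such that
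\begin{equation}\label{phaseeq}
\Phi(g\omega)=t^{\chi-l\theta}\,\big|\Phi(g\omega)\big|\neq0
\end{equation}
for every $g$ of the form \eqref{gauss}. If $\chi=l\theta$, then
\begin{equation}\label{bound}
\Phi(\cO)=\int_Gdg\;\Phi(g\omega)\ \ge\ \frac1{\dim V_\Lambda}\ ,
\end{equation}
where $V_\Lambda$ is the irreducible representation with the highest weight $\Lambda$ defined in \eqref{Lambda}.
\end{theorem}

\noindent\emph{Proof.} Choose a basis of each $S^{m-1}$. This splits $Z$ into blocks $(m,r)$, with $r=1,\dots,m$, each a copy of $K_m$ inside its own $G$-invariant summand $\dot S^m\otimes R$ of $\cV$. On the block $(m,r)$ take the $p_m$ functionals appearing in \eqref{Dmat}, for some $0\le i_{m,r}\le p_m$. The determinant \eqref{slater} is block diagonal. After normalizing,
\begin{equation}\label{product}
\Phi(g\omega)=\prod_{m,r}\frac{F_{m,i_{m,r}}(g)}{F_{m,i_{m,r}}(1)}\ .
\end{equation}
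Lemma \ref{key} and \eqref{nusum} give \eqref{phaseeq} with
\begin{equation}\label{lsum}
l=\sum_{m,r}m\,i_{m,r}\ .
\end{equation}

It remains to see that every $l$ between $0$ and $s$ occurs. The values \eqref{lsum} are the subset sums of a list that contains each integer $m$ exactly $mp_m$ times, and whose total is $s$. Since $p_1\ge p_2\ge\cdots$, the sorted list begins with $1$ and increases in steps of at most $1$. Each entry is then at most one more than the sum of those before it. By induction on the length of the list, the subset sums fill the whole interval.

Finally suppose that $\chi=l\theta$. Summing over the blocks, set
\begin{equation}\label{Lambda}
\Lambda=\sum_{m,r}\nu_{m,r}\ ,
\end{equation}
which is dominant. Then $\sum\nu'_{m,r}=-\Lambda$, and Lemma \ref{key} gives
\begin{equation}
\Phi(g\omega)\ \ge\ y^{2\Lambda}=\big|\langle v_\Lambda,\,g\,v_\Lambda\rangle\big|^2\ ,
\end{equation}
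with $v_\Lambda$ a unit highest weight vector of $V_\Lambda$. Schur orthogonality gives \eqref{bound}. \qed

If the conditions \eqref{free} hold, then $\chi=(s/2)\,\theta$ with $s/2$ an integer. Taking $l=s/2$ in \eqref{bound} shows that $\cO\ne0$, which completes the proof of Theorem \ref{main}. For the states we have constructed, different orientations do not cancel against each other at all, however chiral the theory.

One consequence concerns flavor symmetries. Let $G$ be simple, and let an anomaly-free $R$ contain $N_f$ copies of each irreducible $R^{(f)}$. The classical symmetry $\prod_fU(N_f)$ acts on $\cO$ through the character $\prod_f\det_f^{\,D_2(R^{(f)})}$. Since $\cO\ne0$, there is always a local, gauge-invariant, purely fermionic interaction that breaks this group to exactly its non-anomalous subgroup. Interactions of this kind are an ingredient of the Eichten--Preskill approach to chiral lattice fermions \cite{EP}.

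\subsection{Two Examples}

Take $SU(5)$ with $R={\bf 10}+\bar{\bf 5}$, and let $e_1,\dots,e_5$ be the standard basis of $\C^5$. Only $m=1$ occurs, with $n=s=4$ and $\chi=2\theta$. The space $\im E$ is spanned by $e_1\wedge e_b$ for $b=2,3,4$ and by $\bar e_5$. For $l=2$ we may take $W$ spanned by $e_1\wedge e_2$ and $e_1\wedge e_3$, and $W'$ spanned by $\bar e_1$ and $e_5\wedge e_4$. Expanding the determinant along the row of $e_5\wedge e_4$, and using Jacobi's identity for the minors of a unitary matrix, gives
\begin{equation}
\Phi(g\omega)=|g_{11}|^2\sum_{b=2}^4\big|g_{4b}\,g_{55}-g_{45}\,g_{5b}\big|^2\ .
\end{equation}
Here $\Lambda=2\epsilon_1+\epsilon_2+\epsilon_3$ and $\dim V_\Lambda=45$. Each of the three terms is the absolute square of a matrix element of $V_\Lambda$ between unit vectors. The integral is therefore $3/45$, in agreement with \eqref{bound}.

Next take $SU(2)$ with a single fermion of isospin $3/2$. Here $(p_1,p_2,p_3)=(3,2,1)$, so $n=10$ and $s=20$. We reach $l=10$ with $i=0$ in the block with $m=1$, with $i=2,0$ in those with $m=2$, and with $i=1,1,0$ in those with $m=3$. Then
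\begin{equation}
\Phi(g\omega)=g_{11}^3\cdot\bar g_{11}^4\,g_{11}^4\cdot\bar g_{11}^3\,\bar g_{11}^3\,g_{11}^3=|g_{11}|^{20}\ .
\end{equation}
The integral is $1/11$, which saturates \eqref{bound}.

\section{Instanton Strings and Anomaly Inflow}

\subsection{What Does an Anomalous Vertex Carry?}

When the anomalies do not cancel, $\omega$ has no gauge singlet component. If they are canceled by inflow, the instanton is the end of a string, and the string can carry away a gauge charge. Theorem \ref{phase} identifies a channel that is always open.

Let $G$ be $SU(N\ge3)$ with $c=C_3(R)$, or $Sp(k)$ with $c\in\{0,1\}$ equal to $n$ mod $2$. Let $g_{11}$ be the diagonal matrix element of the unit highest weight vector in the defining representation. For $c\ge0$ define
\begin{equation}
\cH_c={\rm span}\Big\{\,g\mapsto\langle v,\,g\,v'\rangle\ :\ v\in\Sym^c(\text{defining})\ ,\ \ v'\in\Sym^c\C^2\,\Big\}\ ,
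\end{equation}
where $\C^2$ is the $SU(2)_\theta$ doublet in the defining representation. For $c<0$, let $\cH_c$ be the complex conjugate of $\cH_{|c|}$. The space $\cH_c$ is irreducible under left translations by $G$ together with right translations by $SU(2)_\theta$. On amplitudes, the latter amount to Lorentz rotations, so $\cH_c$ carries spin $|c|/2$.

\begin{theorem}\label{channel}
For any $R$, every function in $\cH_c$ is the amplitude $\Phi(g\omega)$ for some $\Phi$. In particular, there are external states whose amplitude is exactly $g_{11}^{\,c}$ if $c\ge0$, and exactly $\bar g_{11}^{\,|c|}$ if $c<0$.
\end{theorem}

\noindent\emph{Proof.} There is an integer $0\le l\le s$ with $\chi-l\theta=c\,\epsilon_1$, namely $l=(s-c)/2$. For $SU(N)$ this follows from \eqref{chiSU}. For $Sp(k)$ it follows from $\theta=2\epsilon_1$ and $\chi=s\,\epsilon_1$. We take $c\ge0$, since the other case differs only by complex conjugation of the functions below. The decomposition \eqref{gauss} gives $t^{\epsilon_1}=g_{11}/|g_{11}|$. Theorem \ref{phase} therefore provides an amplitude $F$ with
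\begin{equation}\label{overlap}
\int_Gdg\;F(g)\,\bar g_{11}^{\,c}>0\ .
\end{equation}

Let $\cM$ be the finite-dimensional space of all functions $\Phi(g\omega)$. It is invariant under left translations. It is also invariant under right translations by $SU(2)_\theta$, because such a gauge rotation of $\omega$ equals a Lorentz rotation, which can be absorbed into $\Phi$. By the Peter--Weyl theorem and left invariance, $\cM$ contains the orthogonal projection of $F$ onto the matrix elements of $\Sym^c(\text{defining})$. By \eqref{overlap}, this projection is nonzero.

By \eqref{stab}, the projection involves only matrix elements $\langle v,gv'\rangle$ in which the weight of $v'$ lies in $c\,\epsilon_1+\Z\theta$. These $v'$ span precisely $\Sym^c\C^2$. So $\cM\cap\cH_c\ne0$, and irreducibility gives $\cH_c\subset\cM$. \qed

Thus the vertex of an arbitrary spectrum has a component with the gauge and Lorentz quantum numbers of $|c|$ defining (or conjugate) fermions with parallel spins. For odd $c$ this component is Grassmann-odd and has half-integer spin, as spin and statistics require.

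\subsection{Back to the Witten--Yonekura Slab}

Now consider an $SU(N\ge3)$ theory on $\mathbb R^4\times[0,L]$, the geometry in which a single instanton of finite action was found in \cite{JY}. Let the two boundaries carry left-handed fermions in $R^{(0)}$ and $R^{(1)}$, with
\begin{equation}\label{match}
C_3(R^{(0)})=c=-C_3(R^{(1)})\ ,\qquad c\ge0\ ,
\end{equation}
and let a bulk Chern--Simons term cancel both anomalies. The model of \cite{JY} has $R^{(1)}=\overline{R^{(0)}}$, but we do not need the spectra to be conjugate. Let $\omega_0$ and $\omega_1$ be the operators induced at the two ends of the string.

We use the collective coordinate approximation, in which the position, size and orientation of the instanton vary along the string. The orientation lies in $G/H$, where $H$ is the centralizer of $SU(2)_\theta$. The Chern--Simons term acts as a magnetic field on the moduli space, given by the curvature of the determinant of a zero mode bundle \cite{Tachikawa,CT,KLL}. Concretely, $H$ acts on $\omega_0$ by a character $\zeta$, and the orientation wavefunctions form the space
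\begin{equation}
\cH=\big\{\,\Psi\in L^2(G)\ :\ \Psi(g\,x)=\zeta(x)\,\Psi(g)\ \text{ for }x\in H\,\big\}\ .
\end{equation}

At fixed endpoint positions and sizes, propagation along the string is an operator $\mathsf K$ on $\cH$. The center-of-mass motion factors out, so gauge and Lorentz invariance make $\mathsf K$ commute with $G\times SU(2)_\theta$. The induced interaction between the two boundaries is
\begin{equation}\label{slab}
\mathcal A=\int_Gdg\;(\mathsf K\,\Omega_0)(g)\otimes g\,\omega_1\ ,\qquad \Omega_0(g)=g\,\omega_0\ .
\end{equation}

\begin{theorem}\label{string}
Assume \eqref{match}, and let $\mathsf K$ be any operator on $\cH$ that commutes with $G\times SU(2)_\theta$. Then $\mathsf K$ acts on $\cH_c$ as a scalar $\mathsf k$, and there are external states on the two boundaries for which
\begin{equation}
(\Phi^{(0)}\otimes\Phi^{(1)})(\mathcal A)=\mathsf k\,\binom{N+c-1}{c}^{-1}\ .
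\end{equation}
In particular $\mathcal A\ne0$ whenever $\mathsf k\ne0$.
\end{theorem}

\noindent\emph{Proof.} By Theorem \ref{channel}, $\cH_c\subset\cH$. Since $\TT_0\subset H$, the weight argument in that proof shows that $\cH_c$ contains all matrix elements of $\Sym^c\C^N$ that lie in $\cH$. It is therefore a full isotypic component of $\cH$ under $G$, and is preserved by $\mathsf K$. Schur's lemma gives the scalar $\mathsf k$.

By Theorem \ref{channel} we can arrange $\Phi^{(0)}(g\omega_0)=g_{11}^{\,c}$ and $\Phi^{(1)}(g\omega_1)=\bar g_{11}^{\,c}$. Then \eqref{slab} evaluates to $\mathsf k\int_Gdg\,|g_{11}|^{2c}=\mathsf k/\dim\Sym^c\C^N$. \qed

For a rigid string, $\mathsf K$ is the identity. For a fluctuating one, it is the heat kernel of the collective coordinate Hamiltonian over the length $L$. On $\cH_c$ the angular part of this Hamiltonian is a real constant, which leaves a one-dimensional Schr\"odinger operator in the size. Its heat kernel is strictly positive, so $\mathsf k>0$ for every $L$. Within this approximation, the stretched instanton therefore always induces a nonzero interaction, and the orientation factor in this channel depends on the two spectra only through $c$.

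\section{What Has and Has Not Been Shown}

Theorems \ref{main}--\ref{channel} are exact statements about the leading semiclassical one-instanton operator, with no restriction on the fermion representation. Theorem \ref{string} is exact for the amplitude \eqref{slab}, which describes the slab in the collective coordinate approximation. We have worked at fixed instanton size, and make no claim about the infrared behavior of the size integral.

The proof relies on $E$ being a highest root vector, and does not cover the full moduli space of several instantons. In the anomalous case we have exhibited one channel that is open for every spectrum, and have not determined all the others. The two further questions raised in \cite{JY}, on fractional D3 probes and on $d=3$ monopoles, are not addressed here.

\appendix

\section{Zero Modes for Arbitrary Isospin}

The zero modes can be found in \cite{SV,Sesma}. We rederive them in the form used in Section 2. Let $\sigma_\mu=(i\vec\tau,1)$ and $\bar\sigma_\mu=\sigma_\mu^\dagger$, so that $\bar\sigma_\mu\sigma_\nu=\delta_{\mu\nu}+i\bar\eta^a_{\mu\nu}\tau^a$. Here $\sigma_\mu$ maps dotted spinors to undotted ones, and $\tau^a$ acts on the dotted index. The instanton in the singular gauge is
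\begin{equation}
A_\mu=-\bar\eta^a_{\mu\nu}T^a\,\partial_\nu\ln\Pi\ ,\qquad \Pi=1+\frac{\rho^2}{|x|^2}\ .
\end{equation}
With $D_\mu=\partial_\mu-iA_\mu$ and the identity $\bar\eta^a_{\mu\nu}\bar\sigma_\mu=i\tau^a\bar\sigma_\nu$, the Weyl equation reads
\begin{equation}\label{weyl}
\bar\sigma_\mu\partial_\mu\psi-\tau^aT^a\,\big(\bar\sigma_\mu\partial_\mu\ln\Pi\big)\,\psi=0\ .
\end{equation}

Write $x=x_\mu\sigma_\mu$ and $\bar x=x_\mu\bar\sigma_\mu$. For $\kappa\in\dot S^m\otimes R$ and an undotted covector $\xi$, let $\kappa(\xi x)$ be the $R$-valued dotted spinor obtained by contracting $m-1$ indices of $\kappa$ with the covector $\xi x$. Define
\begin{equation}
\phi(x)=\frac{x\,\kappa(\xi x)}{|x|^{2m+2}}\ .
\end{equation}
If the spinor part of $\kappa$ is $\eta^{\otimes m}$, then $\phi$ is proportional to $(\xi\sigma_\mu\eta\,\partial_\mu)^{m-1}\big(x\eta/|x|^4\big)$, because $\xi\sigma_\mu\eta$ is a null vector with $(\xi\sigma_\mu\eta)\,\sigma_\mu\eta=0$. Now $x/|x|^4$ is the free propagator. By linearity, $\phi$ is therefore the free field created by $\kappa\otimes\xi^{m-1}\in\cV$, up to a constant depending only on $m$, and it solves the free equation for $x\ne0$.

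Let $\kappa$ be an element \eqref{Km} of $K_m$ with isospin $j$. Contracting a dotted index is a derivative with respect to $\lambda$, so it maps $K_m$ into $K_{m-1}$. Hence
\begin{equation}
\bar x\,\phi=|x|^{-2m}\,\kappa(\xi x)\in K_1\ .
\end{equation}
This vector has total spin $j-\frac12$ under $\frac12\tau^a+T^a$, so $\tau^aT^a=-(j+1)$ on it. Since $\bar\sigma_\mu\partial_\mu\ln\Pi$ is a multiple of $\bar x$, the function
\begin{equation}
\psi=\Pi^{-j-1}\,\phi
\end{equation}
solves \eqref{weyl}. It behaves as $|x|^{2j-m}$ at the origin and approaches $\phi\sim|x|^{-m-2}$ at infinity, so it is normalizable for $1\le m\le2j$.

The tails $\phi$ are linearly independent. We have thus found
\begin{equation}
\sum_{m=1}^{2j}m\,(2j+1-m)=\tfrac23\,j(j+1)(2j+1)
\end{equation}
solutions for each isospin-$j$ multiplet, which is the value of the index. A self-dual background has no zero modes of the opposite chirality \cite{JR}, so the list is complete.

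\section{The Vertex Is Not a Total Derivative}

In radial quantization, $\cV$ is a one-particle space of the free Weyl theory. Both $\cV$ and $\Lambda^n\cV$ are unitary representations of the conformal algebra, in which the special conformal generators $\mathsf S_{\alpha\dot\alpha}$ are adjoint to the translations.

The generator $\mathsf S_{\alpha\dot\alpha}$ annihilates the level $m=1$ of $\cV$ and maps level $m$ to level $m-1$. Lorentz covariance fixes this map, up to a constant, to be the contraction of one dotted and one undotted index. As noted in Appendix A, the dotted contraction maps $K_m$ into $K_{m-1}$. So $\mathsf S_{\alpha\dot\alpha}$ preserves $Z$ and acts nilpotently on it, and therefore annihilates $\omega\in\Lambda^nZ$. It commutes with $G$, so it also annihilates $\cO$. It follows that $\cO$ is orthogonal to every total derivative, and cannot be one unless it vanishes.

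\end{document}
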